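\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\title{Degrees of Equivalence to a Fixed\\ Context-Free Language}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\Proof{\medskip\par\noindent{\it Proof\/}}
\def\QED{\unskip\nobreak\hfill$\square$\par\medskip}
\def\e{\varepsilon}
\def\N{\mathbb{N}}
\def\der{\stackrel{*}{\longrightarrow}}
\def\Inc{\mathrm{Inc}}
\def\Eq{\mathrm{Eq}}
\def\Ex{\mathrm{Ex}}
\def\Obs{\mathrm{Obs}}
\def\Sync{\mathrm{Sync}}
\def\inc{\mathop{\mathtt{inc}}}
\def\lp{\mathop{\mathtt{loop}}}

\begin{document}
\maketitle

\begin{abstract}\noindent
Fix a context-free language $L$, and ask whether a given context-free
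grammar generates $L$. In 1969, Hopcroft determined the regular
languages $L$ for which this is decidable, and left the context-free
case open. We prove that no comparable classification exists. Every
recursively enumerable Turing degree is the degree of this problem for
some $L$. More precisely, the degrees of inclusion in $L$ and of
equality with $L$ can be any two such degrees $\mathbf a\le\mathbf b$.
The set of grammars whose language has a decidable equality problem is
$\Sigma^0_3$-complete. These results hold for sets of well-formed
XML documents with bounded surfaces and no infinite regular subset.
\end{abstract}

\begin{quote}\begin{small}
\begin{center}\bf R\'esum\'e\end{center}
\noindent
Un langage alg\'ebrique $L$ \'etant fix\'e, on demande si une grammaire
donn\'ee engendre $L$. Tout degr\'e de Turing r\'ecursivement
\'enum\'erable est le degr\'e d'un tel probl\`eme, et l'ensemble des
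grammaires pour lesquelles il est d\'ecidable est
$\Sigma^0_3$-complet. Il en est d\'ej\`a ainsi pour les langages de
documents XML \`a surfaces born\'ees.
\end{small}\end{quote}

\section{Introduction}

A document format is fixed once, whereas many grammars are written to
produce documents in that format. Two questions arise for each of
them: does it produce only correct documents, and does it produce all
of them? For a fixed language $L$, these are the problems
$$\Inc(L):\ \ L(G)\subset L\,?\qquad\qquad \Eq(L):\ \ L(G)=L\,?$$
whose input is an arbitrary context-free grammar $G$.

Their status depends on $L$. Berstel and Boasson \cite{BB} showed that
inclusion in the set of well-formed XML documents is decidable. Their
treatment of finite surfaces also shows that $\Eq(L)$ is decidable if
$L$ is a context-free set of documents in which elements have a
bounded number of children. On the other hand, $\Eq(\{a,b\}^*)$ is as
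hard as the halting problem.

The question of where the border lies goes back to Hopcroft
\cite{Hopcroft}. He proved that, for regular $L$, the problem $\Eq(L)$
is decidable exactly when $L$ is bounded, and he observed that this
criterion fails for context-free $L$. One could hope for a finer
criterion, such as a list of patterns: if $L$ contains one of them, the
halting problem can be encoded, and otherwise there is an algorithm.

Our main result (Theorem~\ref{main}) rules this out. The degrees of
$\Inc(L)$ and $\Eq(L)$ are recursively enumerable, the first is at most
the second, and there is no other constraint. In particular, there is a
context-free language for which equality is undecidable and yet
strictly easier than the halting problem. Moreover, the property
``$\Eq(L)$ is decidable'' has no description of lower arithmetical
complexity than its definition (Corollary~\ref{sigma}).

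Encoding a given set into $\Eq(L)$ is easy. The difficulty is to
prevent \emph{every} grammar $G$ from encoding anything harder. We use
a language of marked palindromes that describe computations of one
fixed machine. A computation containing an error may also be followed
by certain distorted mirror images. It turns out that a grammar for a
subset of this language can neither perform tests of its own nor ignore
the errors, except when the numbers involved are small. All it can do
is watch the machine through a finite automaton. We then construct a
machine for which such watching has a prescribed degree.

Section~\ref{notation} fixes notation and states the theorem.
Section~\ref{elementary} associates two languages with a counter
machine and gives their first properties. Their context-free subsets
are described in Section~\ref{subsets}. The machine is built in
Section~\ref{machine}, and the proof is completed in
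Section~\ref{decision}. We end with a historical note.

\section{Notation}\label{notation}

The mirror image of a word $v$ is written $\tilde v$. A language is
\emph{bounded} if it is contained in some $w_1^*\cdots w_n^*$. As in
\cite{BB}, a \emph{document} is a Dyck prime over a set of opening and
closing tags. The \emph{surface} of a tag in a set of documents is the
set of sequences of children that occur under this tag.

Turing reducibility and equivalence are written $\le_T$ and $\equiv_T$,
and r.e.\ means recursively enumerable. For context-free $L$, the
negative instances of $\Inc(L)$ and of $\Eq(L)$ form r.e.\ sets. Also
$\Inc(L)\le_T\Eq(L)$, since $L(G)\subset L$ iff $L(G)\cup L=L$.

\begin{theorem}\label{main}
Let $A$ and $B$ be r.e.\ sets with $A\le_T B$. There is a context-free
language $L$ such that
$$\Inc(L)\equiv_T A\qquad\hbox{and}\qquad\Eq(L)\equiv_T B.$$
One may take for $L$ a set of documents that has bounded surfaces and
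no infinite regular subset. A grammar for $L$ is computable from indices
of $A$ and~$B$.
\end{theorem}

Let $\mu\ge1$. Two natural numbers are in the same \emph{$\mu$-class}
if they are equal, or if both are at least $\mu$ and they are congruent
modulo $\mu$. This equivalence has $2\mu$ classes and is compatible
with sum and product. A \emph{$\mu$-box} of $\N^k$ is a product of
$\mu$-classes. A subset of $\N^k$ is \emph{recognizable} if it is a
union of $\mu$-boxes for some $\mu$. For a given finite monoid, one can
compute $\mu$ such that, for each element $g$, the power $g^n$ depends
only on the $\mu$-class of $n$.

A \emph{counter machine} $M$ consists of finitely many counters with
values in $\N$ and of a finite directed graph. Each edge, called a
\emph{transition}, increments a counter, decrements a nonzero counter,
or tests that a counter is zero. A \emph{run} is a sequence
$\xi_0t_1\xi_1\cdots t_r\xi_r$, with $r\ge0$, where $t_1\cdots t_r$ is
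a path and $t_j$ transforms the vector of counter values $\xi_{j-1}$
into $\xi_j$. A run may start and stop anywhere, with any values.

An \emph{observer} is an integer $\mu$ together with a deterministic
finite automaton. It reads a run in which each vector has been replaced
by its $\mu$-box. The problem $\Obs(M)$ asks whether a given observer
accepts some run of $M$.

We use the effective form of Parikh's theorem and the decidability of
Presburger arithmetic. We also need the following two results.

\medskip\noindent{\bf Ogden's lemma} \cite{Ogden}. {\it From a grammar
$G$ one can compute $K$ with the following property. Every word of $L(G)$
with at least $K$ marked positions has a factorization
$\alpha g\beta h\gamma$ such that $\alpha g^t\beta h^t\gamma\in L(G)$
for all $t\ge 0$, the factor $g\beta h$ has at most $K$ marked positions,
and either each of $\alpha,g,\beta$ or each of $\beta,h,\gamma$ has a
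marked position.}

\medskip\noindent{\bf Single-fold representation} (Matiyasevich
\cite{Mat74,Mat93}). {\it For every r.e.\ set $A\subset\N$, there are
terms $E_1,E_2$, built from variables and natural numbers by sum,
product and exponentiation, such that $E_1(e,w)=E_2(e,w)$ has exactly
one solution $w\in\N^k$ if $e\in A$, and none otherwise.}

\medskip
The terms are computable from an index of $A$. To see this, represent a
universal r.e.\ set once, and substitute the index into its
representation.

\section{Elementary Results}\label{elementary}

Fix a counter machine $M$, and give each counter $c$ its own prime
$\pi_c$. The \emph{ratio} $p/q$ of a transition on $c$ is $\pi_c/1$
for an increment, $1/\pi_c$ for a decrement, and $1/1$ for a zero test.
Let $C$ be twice the largest of the primes.

The alphabet $\Delta$ consists of two letters $a,b$ and of the
transitions. Letters other than $a$ are \emph{separators}. Each word
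over $\Delta$ is uniquely written
$$u=a^{n_0}s_1a^{n_1}\cdots s_ra^{n_r}$$
with separators $s_i$. Its \emph{skeleton} is $s_1\cdots s_r$, its
\emph{block} number $i$ is $a^{n_i}$, and we set $u[i]=n_i$. If $u$ and
$v$ have the same skeleton, a \emph{discrepancy} is an index $i$ with
$u[i]\ne v[i]$.

A \emph{history} is a word $u$ with nonempty blocks and with skeleton
$t_1bt_2b\cdots t_rb$, $r\ge0$, such that $t_1\cdots t_r$ is a path, and
$\pi_c$ does not divide $u[2j-2]$ when $t_j$ tests $c$ for zero.
Histories form a regular set $R$.

The $j$-th \emph{step} consists of the blocks $2j-2$, $2j-1$ and $2j$.
Let $l,m,n$ be their lengths and let $p/q$ be the ratio of $t_j$. The
three \emph{tests} of this step are the linear forms
\begin{equation}\label{tests}
pl-qm,\qquad qn-qm,\qquad 2qm-pl-qn.
\end{equation}
A test involves two or three consecutive blocks, and its coefficients
have absolute value at most $C$. The block with a positive coefficient
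is its \emph{head}, and the others are its \emph{tails}. The history
$u$ \emph{violates} the test $\varphi$ if $\varphi(u)>0$. It is
\emph{exact} if it violates no test.

The forms (\ref{tests}) have sum zero. So $u$ is exact iff $pl/q=m=n$ in
every step. Consequently, the exact histories are the words given by
\begin{equation}\label{coding}
u[2j]=\rho\prod_c\pi_c^{\xi_j(c)},\qquad u[2j-1]=u[2j],
\end{equation}
where $\xi_0t_1\cdots t_r\xi_r$ is a run and $\rho\ge1$ is prime to all
the $\pi_c$.

Let $u$ be a history and let $v\in\Delta^*$ have the same skeleton. A
test $\varphi$ \emph{licenses} the pair $(u,v)$ if
$$\varphi(u)=\varphi(v)>0$$
and every discrepancy is a block involved in $\varphi$. We set
\begin{align*}
L'_M&=\{u\#\tilde v\mid (u,v)\hbox{ is licensed by some test}\},\\
L_M&=L'_M\cup\{u\#\tilde u\mid u\in R\}.
\end{align*}
A word $u\#\tilde v$ is \emph{asymmetric} if $u\ne v$. The two
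languages have the same asymmetric words, and $L_M\setminus L'_M$ is the
set of words $u\#\tilde u$ with $u$ exact.

\begin{example}\rm
Let $t$ have ratio $2/1$. The history $a^3ta^6ba^6$ is exact, so only
its own mirror image may follow it. The history $u=a^3ta^5ba^5$ violates
the test $2l-m$, whose value is $1$. This test licenses the pairs
$(u,\,a^kta^{2k-1}ba^5)$ for all $k\ge1$.
\end{example}

\begin{proposition}\label{cf}
The languages $L_M$ and $L'_M$ are effectively context-free, and have no
infinite regular subset.
\end{proposition}

\Proof.\ A pushdown automaton for $L'_M$ checks that $u\in R$ in its
finite control, and pushes $u$ except for the blocks of one guessed test
$\varphi$. On these blocks it uses the top of the stack as a signed
counter, and leaves $\varphi(u)>0$ tokens there. While reading
$\tilde v$, it matches the stored letters and subtracts $\varphi(v)$
from the counter, which must return to zero. The palindromes added in
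$L_M$ form a linear language.

An infinite regular subset would contain some $xg^*y$ with $g\ne\e$.
The word $g$ lies on one side of $\#$. It has no separator, since the
two skeletons agree. Thus a single block grows, on a single side. For
large exponents this block is a discrepancy, so the licensing test
involves it. But each such test satisfies $\varphi(u)=\varphi(v)$ for
at most one exponent.\QED

\begin{proposition}\label{inc}
The problem $\Inc(L_M)$ is decidable.
\end{proposition}

\Proof.\ A word is outside $L_M$ iff it has one of the following
defects.
\begin{enumerate}
\item It is not of the form $u\#\tilde v$ with $u\in R$ and
$v\in\Delta^*$.
\item The skeletons of $u$ and $v$ differ, in length or at some index.
\item There are two discrepancies at distance at least $3$.
\item There is a discrepancy $i$ for which no test $\varphi$ involves
all discrepancies in $[i-2,i+2]$ and satisfies
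$\varphi(u)=\varphi(v)>0$.
\end{enumerate}
We search $L(G)$ for these defects in this order. The first is a regular
condition. Each of the others is a Presburger condition on a bounded
number of quantities: the lengths of the skeletons, and the indices,
lengths and adjacent separators of some chosen blocks. A rational
transduction can choose the blocks and output each quantity in unary,
with a letter of its own. Parikh's theorem, applied to the image of
$L(G)$, decides whether the defect occurs.\QED

Let $\Ex(M)$ be the problem whether a given regular subset of $R$
contains an exact history.

\begin{lemma}\label{exobs}
One has $\Ex(M)\le_T\Obs(M)$.
\end{lemma}

\Proof.\ Given a finite automaton, choose $\mu$ such that the action of
$a^n$ depends only on the $\mu$-class of $n$. These classes form a
finite multiplicative monoid. So there is $\mu'$ such that the
$\mu$-class of $u[2j]$ in (\ref{coding}) depends only on the
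$\mu$-class of $\rho$ and on the $\mu'$-box of $\xi_j$. For each
$\mu$-class containing a positive integer prime to all the $\pi_c$, an
observer can therefore simulate the automaton on the history coded by a
run.\QED

\section{Context-Free Subsets}\label{subsets}

In this section, $G$ is a grammar with
$\emptyset\ne L(G)\subset L_M$. We take it reduced and in Chomsky normal
form, with set of variables $V$ and axiom $S$. Let $K$ be at least the
constant of Ogden's lemma, and so large that every variable $X$
derives a terminal word of length at most $K$ and occurs in a
derivation $S\der gXh$ with $g,h$ terminal and $|gh|\le K$. Set
$$H=C\cdot K!+K.$$
A violation of a test by $u$ is \emph{large} if some tail $i$ of this
test has $u[i]\ge H$. Our aim is the following description.

\begin{theorem}\label{structure}
It is decidable whether $L(G)$ contains all asymmetric words of $L_M$.
Moreover, one can compute a regular set $\Sync\subset R$ such that, for
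every history $u$:

{\rm (i)} if $u$ has no large violation, then $u\#\tilde u\in L(G)$ iff
$u\in\Sync$;

{\rm (ii)} if $u$ has a large violation and $L(G)$ contains all
asymmetric words of $L_M$, then $u\#\tilde u\in L(G)$.
\end{theorem}

The \emph{spine} of a derivation tree of $u\#\tilde v$ is the path of
variables from the root to $\#$. A node of the spine, labelled $X$,
defines a \emph{cut}
$$S\der u_1X\tilde v_1,\qquad X\der u_2\#\tilde v_2,\qquad
u=u_1u_2,\quad v=v_1v_2.$$
Its \emph{outer lag} is $\bigl||u_1|-|v_1|\bigr|$ and its \emph{inner
lag} is $\bigl||u_2|-|v_2|\bigr|$. Its two \emph{levels} are the numbers
of separators in $u_1$ and in $v_1$. From one cut to the next, exactly
one of $u_1,v_1$ is extended. The extension, called a \emph{side word},
is derived from a single variable.

\begin{lemma}\label{far}
The two levels of a cut differ by at most $K$. Let $i$ be a discrepancy
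of $(u,v)$. If both levels are at most $i-3$, the outer lag is at most
$K$. If both are at least $i+3$, the inner lag is at most $K$.
\end{lemma}

\Proof.\ Let $g\#\tilde h$ be a shortest word derived from $X$. The pair
$(u_1g,v_1h)$ gives a word of $L_M$. Its two skeletons agree, and this
proves the first claim.

If both levels are at least $i+3$, the blocks of index at most $i+2$ are
unchanged in the new pair. So $i$ is still a discrepancy, and in both
pairs all discrepancies lie in $[i-2,i+2]$. Hence
$|u_1g|-|v_1h|=|u|-|v|$, that is, $|u_2|-|v_2|=|g|-|h|$.

If both levels are at most $i-3$, take instead $S\der gX\tilde h$ with
$|gh|\le K$. The same argument applies to the pair $(gu_2,hv_2)$, with
blocks counted from the right. It gives $|u_1|-|v_1|=|g|-|h|$.\QED

For a bound $N$, a variable $X$ and words $g,h$, let $O_N(X,g,h)$ be the
set of words $x=x_1g=x_2h$ such that there is a derivation
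$S\der x_1X\tilde x_2$ in which all outer lags on the path to $X$ are at
most $N$. Similarly, $I_N(X,g,h)$ is the set of words $y=gy_1=hy_2$ such
that there is a derivation $X\der y_1\#\tilde y_2$ with all inner lags
at most $N$.

These sets are effectively regular. Indeed, a cut marks two positions at
distance at most $N$ in the word $x$ or $y$, and side words have length
at most $2N$. A finite automaton can guess the side words while
remembering the current variable and the factor between the two
positions.

\begin{lemma}\label{asym}
It is decidable whether $L(G)$ contains all asymmetric words of $L_M$.
\end{lemma}

\Proof.\ Set $D=K+3$. Let $W$ be the set of pairs of words having a
common skeleton of length at most $2D$. It is a finite union of copies
of sets $\N^k$. Call a subset of $\Delta^*\times W\times\Delta^*$
\emph{simple} if it is a finite union of products of a regular set, a
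semilinear set and a regular set. Simple sets form an effective Boolean
algebra with decidable emptiness.

Let $u\#\tilde v\in L_M$ be asymmetric, with first discrepancy $i$.
Write
$$u=xfy,\qquad v=xf'y,$$
where $f$ and $f'$ consist of the blocks with index in $[i-D,i+D]$ and
of the separators between them. Let $\mathcal A$ be the set of all
triples $(x,(f,f'),y)$ obtained in this way. This set is simple. Indeed,
the condition $xfy\in R$ is simple, the place of the first discrepancy
and the existence of a licensing test are Presburger conditions on
$(f,f')$, and the remaining conditions only concern the emptiness of
$x,y$ and their letters adjacent to $f$.

Next, for variables $X,X'$ and words $g,h,g',h'$ of length at most $2K$,
let $J$ be the set of $(f,f')\in W$ such that
$$X\der gfg'\,X'\,\widetilde{hf'h'}.$$
This set is effectively semilinear by Parikh's theorem. Let $\mathcal G$
be the union of the finitely many products
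$O_K(X,g,h)\times J\times I_K(X',g',h')$. Each triple in $\mathcal G$
gives a word $xfy\#\widetilde{xf'y}$ of $L(G)$.

Conversely, suppose that a triple of $\mathcal A$ gives a word of $L(G)$,
and fix a derivation tree. Let $X$ label the last cut with
$|u_1|,|v_1|\le|x|$. If $x=\e$, this cut is the root. Otherwise its
levels are at most $i-D$, and those of the next cut are at most
$i-D+K=i-3$. By Lemma~\ref{far}, all cuts up to and including the next
one have outer lag at most $K$. At the next cut, one position has passed
the end of $x$ and the other has not moved. So $|u_1|$ and $|v_1|$ are
both at least $|x|-2K$. In either case $x\in O_K(X,g,h)$, where
$x=u_1g=v_1h$ and $|g|,|h|\le2K$.

In the same way, the first cut with $|u_2|,|v_2|\le|y|$ shows that $y$ is
in some $I_K(X',g',h')$. This cut comes after the previous one, since
$ff'\ne\e$. The part of the tree between the two cuts shows that
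$(f,f')\in J$.

Thus $L(G)$ contains all asymmetric words iff
$\mathcal A\subset\mathcal G$, which is decidable.\QED

The next lemma says that $G$ cannot ignore a large violation.

\begin{lemma}\label{forced}
Assume that $L(G)$ contains all asymmetric words of $L_M$. If the
history $u$ has a large violation, then $u\#\tilde u\in L(G)$.
\end{lemma}

\Proof.\ Let $\varphi(u)>0$, and let $i$ be a tail of $\varphi$ with
$u[i]\ge H$. Let $j$ be the head, and let $-c_i$ and $c_j$ be the
coefficients of these two blocks. Define $v$ by
$$v[i]=u[i]-c_jK!,\qquad v[j]=u[j]-c_iK!,$$
the other blocks being those of $u$. Then $v[i]\ge K$ and
$\varphi(v)=\varphi(u)>0$, which also shows that $v[j]>0$. So
$u\#\tilde v$ is an asymmetric word of $L_M$, and it is in $L(G)$.

Mark the letters of block $i$ of $v$, and apply Ogden's lemma. One of
the two iterated factors is a word $a^s$ inside this block, with
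$1\le s\le K$. The other contains neither $\#$ nor a separator, because
the skeletons must remain equal. So it is a word $a^{s'}$, with
$s'\ge0$, inside some block of $u$ or of $v$. Let $(u_t,v_t)$ be the pair
obtained by inserting $t$ more copies of both factors. Its block
lengths are affine functions of $t$.

We have $u_t\ne v_t$ for all but at most one $t$. Hence a single test
$\psi$ licenses infinitely many of these pairs. The linear equations
that this imposes then hold for all $t$, and in particular for $t=0$. So
$\psi$ involves both $i$ and $j$, and $\psi(u)=\psi(v)$. One of $i,j$ is
the middle block of a step, so $\psi$ and $\varphi$ belong to the same
step. By (\ref{tests}), exactly two tests of this step involve both $i$
and $j$, and their restrictions to these two blocks are linearly
independent. Since $u\ne v$, only one of them takes the same value on
$u$ and $v$. Therefore $\psi=\varphi$.

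Now $\varphi(v_t)>0$ for infinitely many $t$, although the tail $i$ of
$v_t$ grows. So the factor $a^{s'}$ lies in the head $j$ of $v$. It
follows that $u_t=u$, and the equation $\varphi(v_t)=\varphi(u)$ gives
$c_js'=c_is$. For the integer $t=c_jK!/s$ we obtain $v_t=u$.\QED

Finally, in the absence of a large violation, $G$ must produce the two
halves of a palindrome at the same pace. Set $K_1=K+4CH$.

\begin{lemma}\label{sync}
If the history $u$ has no large violation, then in every derivation
tree of $u\#\tilde u$ all outer lags are at most $|V|K_1$.
\end{lemma}

\Proof.\ We first bound the side words. Replace a side word of length
greater than $K$ by one of length at most $K$. This gives a pair
$(u',u)$ or $(u,u')$ with $|u'|<|u|$, licensed by some test $\varphi$.
Since $u$ violates $\varphi$, each tail has length less than $H$ in $u$.
So the tails lose less than $2H$ letters in all. As
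$\varphi(u')=\varphi(u)$, the head loses at most $2CH$ letters. Hence
every side word has length at most $K_1$.

Next, consider two nodes of the spine with the same label $X$, and the
derivation $X\der gX\tilde h$ between them. We claim that $|g|=|h|$.
Assume that $|g|>|h|$, the other case being symmetric. Repeating this
derivation $t$ more times gives a pair $(u_t,v_t)$ with
$|u_t|-|v_t|=t(|g|-|h|)$. The words $g$ and $h$ have the same number of
separators. If this number is positive, block lengths are bounded
independently of $t$. This is impossible, since there are at most three
discrepancies.

So $g$ lies in a block $i$ of the first component, and $h$ lies in a
block $j$ of the second. Some test licenses infinitely many of the pairs.
Let $\gamma_i,\gamma_j$ be its coefficients on these blocks. Then
$$\gamma_i|g|=\gamma_j|h|\ge0.$$
Since $i$ is a discrepancy, $\gamma_i\ne0$. Hence $\gamma_i$ and
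$\gamma_j$ are both positive. Thus $i=j$ is the head and $|g|=|h|$, a
contradiction.

By the claim, $|u_1|-|v_1|$ takes at most $|V|$ values along the spine.
It starts at $0$ and changes by at most $K_1$ at a time.\QED

\Proof\ of Theorem~\ref{structure}. Let $\Sync$ be the union of the sets
$O_{|V|K_1}(X,\e,\e)$ over all productions $X\to\#$. It is regular, and
$u\in\Sync$ implies $u\#\tilde u\in L(G)$. The theorem now follows from
Lemmas~\ref{asym}, \ref{sync} and~\ref{forced}.\QED

\section{A Machine of Prescribed Degree}\label{machine}

Violations that are not large may be ignored by a grammar, and they let
a history jump to arbitrary counter values. This is why runs have no
initial condition. It is also why an ordinary machine for an r.e.\ set
will not do: we must control what an observer sees from every
configuration.

\begin{theorem}\label{degree}
From an index of an r.e.\ set $A$, one can compute a counter machine $M$
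such that $\Ex(M)\equiv_T\Obs(M)\equiv_T A$.
\end{theorem}

Take a single-fold representation $E_1=E_2$ of $A$. Add one more
coordinate $w_0$ to $w$, and set
$$E(e,w)=(E_1-E_2)^2+(w_0-e)^2.$$
Two distinct zeros of $E$ differ both in $e$ and in $w$. Let
$z=(e,e',w)$, where $e'$ is a new variable, and let $s(z)$ be one plus
the sum of the coordinates of $z$. By expanding and separating signs, we
obtain terms $P,Q$ without subtraction such that
$$P(z)-Q(z)=s(z)\Bigl(2E(e,w)\bigl(1-(e-e')^2\bigr)-1\Bigr).$$
Then $|P(z)-Q(z)|\ge s(z)$, and $P(z)>Q(z)$ holds exactly on the set
$$Z=\{z\mid e=e'\hbox{ and }E(e,w)\ne0\}.$$
In what follows, intervals of $\mathbb Z$ may be infinite.

\begin{lemma}\label{boxes}
With an oracle for $A$, one can decide whether a given recognizable set
contains a point $z$ with $P(z)-Q(z)$ in a given interval.
\end{lemma}

\Proof.\ Let $d$ bound the absolute values of the finite endpoints of
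the interval. The finitely many points with $s(z)\le d$ are checked
directly and removed. For the other points only the sign of $P-Q$
matters. So it suffices to decide whether a box meets $Z$, and whether
it meets the complement of $Z$.

The points of the box with $e=e'$, if there are any, form a box in the
variables $(e,w)$. If it is a singleton, we evaluate $E$. Otherwise it
has two points that differ in a single coordinate. They are not both
zeros of $E$, so the box meets $Z$.

If the box has a point with $e\ne e'$, it meets the complement of $Z$.
Otherwise $e=e'$ has a fixed value, and we ask whether $e\in A$. If not,
the box is contained in $Z$. If so, we find the unique $w$ with
$E(e,w)=0$ by enumeration, and check whether $(e,e,w)$ is in the
box.\QED

We describe machines by programs. These are built from instructions
$\inc c$ by sequencing and by loops $\lp c\,\{\Pi\}$, where $c$ does not
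occur in $\Pi$. Such a loop means: while $c\ne0$, decrement $c$ and
execute $\Pi$. These programs are deterministic and always terminate. A
program is \emph{admissible} if the body of each of its loops computes a
\emph{polynomial map}. By this we mean that the final value of each
counter is a polynomial, with coefficients in $\N$, in the initial
values of the counters.

Every term without subtraction is evaluated by an admissible program.
An empty loop clears a counter. With an auxiliary counter $\tau$, the
program
$$\lp\tau\,\{\,\};\quad \lp c\,\{\inc d;\inc\tau\};\quad
\lp\tau\,\{\inc c\}$$
computes the polynomial map $d:=d+c$, $\tau:=0$. A product is obtained
by repeating an addition, in a loop on a copy of one factor. It computes
a polynomial map if its auxiliary counters are cleared at the end. A
power is obtained by repeating a product.

If an admissible program is started at an inner state, what remains to
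be executed is again admissible. It consists of the rest of the current
body, the enclosing loop, the rest of the next body, and so on.

\begin{lemma}\label{tame}
Given an admissible program and an observer, one can compute $\mu'$ such
that the action of a complete run on the states of the observer depends
only on the $\mu'$-box of the initial vector. In particular, a
recognizable condition on the final vector is an effectively
recognizable condition on the initial vector.
\end{lemma}

\Proof.\ The second claim follows from the first, because an observer
can remember the last box it has read. We prove the first by induction.
It is clear for $\inc c$. For a sequence $\Pi;\Pi'$, apply the first
claim to both programs and the second claim to $\Pi$.

Consider $\lp c\,\{\Pi\}$. Take $\nu$ suitable for $\Pi$ and divisible
by the modulus of the observer. Let $\Omega$ be the finite set of pairs
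made of a state of the observer and a $\nu$-box of the counters other
than $c$. Polynomial maps respect $\nu$-boxes. So the turn of the loop
that lowers $c$ from $j+1$ to $j$ induces a map $f_j:\Omega\to\Omega$,
which depends only on the $\nu$-class of $j$. The whole loop, started
with $c=j$, induces a map $g_j$, and $g_{j+1}=g_j\circ f_j$. Thus the
pair formed by $g_j$ and the $\nu$-class of $j$ determines the next such
pair. The sequence $(g_j)$ is therefore ultimately periodic, with
computable threshold and period.\QED

The machine $M$ has counters $k,x,y,x',y'$, one counter for each
coordinate of $z$, and auxiliary counters. It executes three phases and
stops.
\begin{enumerate}
\item[I.] $\lp k\,\{\inc x';\inc y'\}$.
\item[II.] An admissible program, not using $k,x',y'$, that sets
$x:=P(z)$ and $y:=Q(z)$, whatever the initial values of the other
counters.
\item[III.] $\mathtt{cancel}(x,x')$; $\mathtt{cancel}(y,y')$.
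\end{enumerate}
Here $\mathtt{cancel}(x,x')$ subtracts $\min(x,x')$ from both counters.
It repeats the following: if $x=0$, exit; decrement $x$; if $x'=0$,
increment $x$ and exit; decrement $x'$.

The machine never compares $x$ with $y$ directly. A run that starts
inside Phase~II may compute meaningless values of $x$ and $y$. But such a
run has missed Phase~I, so $x'$ and $y'$ are unrelated, and the observer
cannot learn how $x$ and $y$ compare.

\Proof\ of Theorem~\ref{degree}. By Lemma~\ref{exobs}, it suffices to
reduce $A$ to $\Ex(M)$ and $\Obs(M)$ to $A$.

Given $e_0$, consider the runs that go from the beginning of Phase~I to
the end of Phase~III, start with $x'=y'=0$ and $e=e'=e_0$, and finish
with $x=x'=y'=0$. Such a run exists iff $P(z)=k\le Q(z)$ for some $k$
and some $z=(e_0,e_0,w)$, that is, iff $e_0\in A$. In terms of
(\ref{coding}), the conditions on the counters are divisibility
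conditions on the first and the last block. So they define a regular set
of histories, and this reduces $A$ to $\Ex(M)$.

Now let an observer with modulus $\mu$ be given. The machine is
deterministic and reaches its final state from every configuration.
After making the observer remember whether it has already accepted, we
need only consider runs that continue to the end. We treat each starting
state separately.

We first examine $\mathtt{cancel}(x,x')$. If $|x-x'|>\mu$, the larger
counter never falls below $\mu$, and only its residue modulo $\mu$ is
seen. So fix the difference $x-x'$ if it lies in $[-\mu,\mu]$, and
otherwise fix its sign and its residue. Fix also the classes of the other
counters. As in Lemma~\ref{tame}, the action on the observer is then an
effectively ultimately periodic function of $\min(x,x')$. Apply this to
both cancellations, enlarging the modulus for the first. For each state
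of the observer, the set of vectors from which Phase~III leads to
acceptance is then a computable finite union of sets, each given by a box
and by conditions
\begin{equation}\label{intervals}
x-x'\in J_1,\qquad y-y'\in J_2,
\end{equation}
where $J_1,J_2$ are intervals.

\smallskip
\emph{Runs starting in Phase III.} After at most two transitions, the
machine has stopped or is at the beginning of a cancellation. So the
initial vectors of accepted runs form an effective Presburger set, and
its emptiness is decidable.

\smallskip
For the other starting states, Lemma~\ref{tame} leaves finitely many
questions of the following form: is there an initial vector in a given
$\nu$-box such that (\ref{intervals}) holds on entering Phase~III?

\smallskip
\emph{Runs starting in Phase II.} The counters $x',y'$ are not modified
before Phase~III and have no influence on $x,y$. They range
independently over two classes $U_1,U_2$. So the question is whether one
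can obtain $x\in U_1+J_1$ and $y\in U_2+J_2$. This is a recognizable
condition on $(x,y)$, and Lemma~\ref{tame} decides it.

\smallskip
\emph{Runs starting in Phase I.} Phase~II is executed entirely, so
$x=P(z)$ and $y=Q(z)$. Let $k$ denote the initial value of the counter
$k$. On entering Phase~III we have $x'=\alpha+k$ and $y'=\beta+k$, where
$\alpha,\beta$ are the initial values of $x',y'$ plus any pending
increments. The numbers $k,\alpha,\beta$ range, independently of each
other and of $z$, over singletons or arithmetic progressions
$U_0,U_1,U_2$. The condition on $(x,y)$ is that some $k$ satisfies
$$k\in U_0,\qquad x-k\in U_1+J_1,\qquad y-k\in U_2+J_2.$$
Each of these three sets is a finite union of intersections of an
interval with a residue class modulo $\nu$. Split into cases
accordingly, and fix the residues of $x$ and $y$. In each consistent
case, $k$ must lie in one residue class and satisfy bounds of the form
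$d$, $x+d$ or $y+d$, with constants $d$. By adjusting the constants, we
put the bounds in that residue class. Then $k$ exists iff every lower
bound is at most every upper bound.

Each case is therefore the conjunction of a recognizable condition on
$(x,y)$ and of a condition $x-y\in J$, with $J$ an interval. By
Lemma~\ref{tame}, the former is a recognizable condition on $z$.
Lemma~\ref{boxes} answers the question with an oracle for $A$.\QED

\section{Decision Problems}\label{decision}

\begin{proposition}\label{transfer}
For every counter machine $M$, the problems $\Eq(L_M)$, $\Inc(L'_M)$ and
$\Eq(L'_M)$ are Turing equivalent to $\Ex(M)$.
\end{proposition}

\Proof.\ For a regular set $F\subset R$, let
$\widehat F=\{u\#\tilde u\mid u\in F\}$. This is a linear language. The
set $F$ contains no exact history iff $\widehat F\subset L'_M$, and also
iff $L'_M\cup\widehat{R\setminus F}=L_M$. Since
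$\Inc(L'_M)\le_T\Eq(L'_M)$, the problem $\Ex(M)$ reduces to all three
problems.

Conversely, let $G$ be given, with $L(G)\ne\emptyset$. We check that
$L(G)\subset L_M$ (Proposition~\ref{inc}). If this fails, all three
answers are negative. Otherwise we compute $\Sync$. By
Theorem~\ref{structure}(i), $L(G)\subset L'_M$ iff $\Sync$ contains no
exact history. This settles $\Inc(L'_M)$.

Both equalities require that $L(G)$ contains all asymmetric words of
$L_M$, and we check this next. If it holds, then by
Theorem~\ref{structure} the set $L_M\setminus L(G)$ consists of the words
$u\#\tilde u$ such that $u$ is in $F=R\setminus\Sync$ and has no large
violation. So $L(G)=L_M$ iff there is no such $u$. Likewise,
$L(G)=L'_M$ iff $L(G)\subset L'_M$ and every such $u$ is exact.

Call a step \emph{faulty} if it has a violation but no large one. For a
given transition, the faulty triples $(l,m,n)$ form an effectively
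recognizable set. Indeed, by (\ref{tests}), such a triple has $m<H$, or
else $l,n<H$. Once $m$ is fixed, or once $l$ and $n$ are fixed, the
violation of each test is a recognizable condition on the remaining
lengths. Choose $\mu$ such that these sets of triples are unions of
$\mu$-boxes.

A history has no large violation iff it has the form
$$u=w_0\;t_1a^{m_1}b\;w_1\;\cdots\;t_ka^{m_k}b\;w_k,$$
where the $w_i$ are exact histories and the $k$ displayed steps are
faulty. It is exact iff $k=0$. Take a finite automaton for $F$. For all
states $s,s'$ and all $\mu$-classes $\alpha,\beta$, ask the oracle
$\Ex(M)$ whether some exact history leads from $s$ to $s'$ and has its
first and last block lengths in $\alpha$ and $\beta$. The corresponding
relation for a faulty step is computable. The existence of $u\in F$,
with or without the requirement $k\ge1$, is now a reachability question
in a finite graph.\QED

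\Proof\ of Theorem~\ref{main}. Let $M_A$ and $M_B$ be given by
Theorem~\ref{degree}. Using two different central markers $\#$, set
$$L_0=L'_{M_A}\cup L_{M_B}.$$
Intersection with regular sets splits an instance for $L_0$ into one
instance for each part. Conversely, an instance for one part becomes an
instance for $L_0$ by adding the other part. By Propositions~\ref{inc}
and~\ref{transfer}, $\Inc(L_0)$ has the degree of $A$. The degree of
$\Eq(L_0)$ is the join of those of $A$ and $B$, which is the degree of
$B$. By Proposition~\ref{cf}, $L_0$ has no infinite regular subset.

It remains to turn words into documents. In a word $u\#\tilde v$,
replace each $a$ by the empty element $a\bar a$, and do the same for the
marker. Read each separator of $u$ as an opening tag and each separator
of $\tilde v$ as a closing tag. Enclose the result in a root element.
This map $\theta$ is a rational bijection between two regular sets. Let
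$L=\theta(L_0)$. Since $u$ and $v$ have the same skeleton, $L$ is a set
of documents. Each sequence of children is empty or of the form
$a^isa^j$ for a tag $s$, so the surfaces are bounded.

Inclusion of $L(G)$ in the domain or in the image of $\theta$ is
decidable. Both $\theta$ and $\theta^{-1}$ effectively preserve regular
and context-free languages. So $L$ has the same two degrees as $L_0$, and
has no infinite regular subset. All the constructions are
effective.\QED

By the Friedberg--Muchnik theorem (see \cite{Soare}), some undecidable
r.e.\ sets are strictly below the halting problem. Taking such a set for
$B$, and $A=\emptyset$, gives the following.

\begin{corollary}
There is a context-free language $L$ such that $\Inc(L)$ is decidable,
$\Eq(L)$ is undecidable, and the halting problem is not Turing reducible
to $\Eq(L)$.\QED
\end{corollary}

For this language, no reduction from Post's correspondence problem can
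establish undecidability.

\begin{corollary}\label{sigma}
The set of context-free grammars $G_0$ such that $\Eq(L(G_0))$ is
decidable is $\Sigma^0_3$-complete. The same holds for $\Inc$.
\end{corollary}

\Proof.\ The set of indices of recursive r.e.\ sets is
$\Sigma^0_3$-complete \cite{Soare}. The negative instances of both
problems are r.e.\ uniformly in $G_0$, so both sets of grammars reduce
to it. For the converse reductions, apply Theorem~\ref{main} with
$A=B$.\QED

\begin{remark}\rm
A statement such as ``there is a finitely described pattern all of whose
words are in $L$'' is $\Sigma^0_2$. Containing an unbounded regular
subset is an example. By Corollary~\ref{sigma}, no Boolean combination of
such statements, and indeed no $\Pi^0_3$ condition on the grammar,
characterizes the languages with a decidable equality problem.
\end{remark}

\section{Historical Note}

\paragraph{Fixed languages.} Ginsburg and Spanier \cite{GS} proved that
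inclusion and equality of context-free languages are decidable when one
of the languages is bounded. Hopcroft \cite{Hopcroft} considered the three
problems attached to a fixed $L$. He settled the problem
$L\subset L(G)$ for all context-free $L$, and $\Eq(L)$ for regular $L$.
He also showed that one cannot decide whether $\Inc(L)$ is decidable;
Corollary~\ref{sigma} gives the exact level of that question. Hunt and
Rosenkrantz \cite{HR} proved that $\Eq(L)$ is undecidable whenever $L$
contains an unbounded regular set. The languages of Theorem~\ref{main}
are outside the reach of this criterion.

\paragraph{Parentheses and tags.} McNaughton \cite{McNaughton} decided
the equivalence of parenthesis grammars. Knuth \cite{Knuth} decided
whether an arbitrary grammar generates a parenthesis language. Berstel
and Boasson \cite{BB} extended this work to several kinds of tags, and
identified finite surfaces as the relevant condition.
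Theorem~\ref{main} shows that every r.e.\ degree appears when ``finite''
is weakened to ``bounded''. The use of a shortest context to bound an
imbalance, in Lemma~\ref{far}, comes from the arguments of these papers.

\paragraph{Degrees.} Cudia and Singletary \cite{CS} obtained grammar
problems of arbitrary r.e.\ degree by restricting the input to specially
built classes of grammars. Here the input ranges over all context-free
grammars. The closest result to Theorem~\ref{degree} is that of Vyalyi
\cite{Vyalyi}. He studied the problem whether a given regular language
meets a fixed language, called the filter, and showed that such problems
occur in every degree. The problem $\Ex(M)$ is of this kind, but its
filter has to contain all runs of one machine. The role of the variable
$e'$ follows his idea of confining the difficulty to instances that fix
the input.

\paragraph{Techniques.} The coding (\ref{coding}) is due to Minsky
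\cite{Minsky}. The factorial in Lemma~\ref{forced} is the device used to
prove inherent ambiguity \cite{Ogden}. Lemma~\ref{tame} is a form of the
known closure properties of functions that preserve ultimately periodic
sets under inverse image, for which see \cite{BBCPP}. The recent solution
of Bucher's problem by Maslic and Shallit \cite{MS} also constrains all
context-free languages lying between two fixed ones, though for a
different purpose.

\bigskip
Our construction relies on words of $L_M$ that can be parsed in two
ways, as palindromes and through a violated test. We do not know whether
$\Eq(L)$ can have an intermediate degree when $L$ is unambiguous or
deterministic.

\end{document}
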